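\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,left=2.75cm,right=2.75cm]{geometry}

\newcommand{\NM}{\mathsf{NM}}
\newcommand{\PM}{\mathsf{PM}}
\newcommand{\FC}{\mathsf{FC}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\KK}{\mathsf{K}}
\newcommand{\FF}{\mathsf{F}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\BB}{\mathsf{B}}
\newcommand{\val}{\operatorname{val}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\title{Sharp Leray numbers for links of non-matching complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The non-matching complex $\NM_k(G)$ consists of the subgraphs $H$ of $G$ with matching number $\nu(H)<k$. Holmsen and Lee proved that it is $(3k-3)$-Leray and that the links of its non-empty faces are $(3k-4)$-Leray. We find the optimal bound for every value of $\nu(H)$: (i) the link of $H$ is $(3k-3-\nu(H))$-Leray, and (ii) if $G$ is bipartite, it is $(2k-1-\lceil k/(k-\nu(H))\rceil)$-Leray. We also show that $\NM_k(G)$ is $(3k-3)$-collapsible. Finally, we prove that any $8k/3+7$ matchings of size $k$ in a graph have a rainbow matching of size $k$. The best previous bound was $3k-3$, and the conjectured bound is $2k$.
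\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
We identify a finite graph with its edge set, and write $\nu(G)$ for the largest size of a matching in $G$. For $k\ge1$, the \emph{non-matching complex} of $G$ is
\[\NM_k(G)=\{H\subseteq G:\nu(H)<k\}.\]
Linusson, Shareshian and Welker \cite{LSW} proved that for $n\ge 2k$ and $r,s\ge k$, the complexes $\NM_k(K_n)$ and $\NM_k(K_{r,s})$ have the homotopy type of wedges of spheres, of dimensions $3k-4$ and $2k-3$ respectively.

For other graphs the homology may be spread over several dimensions, and one asks how high it can reach. Fix a field of coefficients. A simplicial complex is \emph{$d$-Leray} if the reduced homology of each of its induced subcomplexes vanishes in all dimensions $i\ge d$. The least such $d\geq 0$ is its \emph{Leray number}. The \emph{link} of a face $H$ of $\NM_k(G)$ is the complex
\[\LL_k(G,H)=\{\sigma\subseteq G\setminus H:\nu(\sigma\cup H)<k\}.\]

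\begin{thm}[Holmsen and Lee \cite{HL}]\label{thm:HL}
Let $k\ge2$. Then $\NM_k(G)$ is $(3k-3)$-Leray, and the link of each non-empty face is $(3k-4)$-Leray. For bipartite $G$ these numbers can be replaced by $2k-2$ and $2k-3$.
\end{thm}

The bound $2k-2$ also follows from the work of Aharoni, Holzman and Jiang \cite{AHJ} on fractional matchings. Shan, Lu and Wang \cite{SLW} recently showed that it is attained by every bipartite graph with a cycle of length at least $2k$.

\subsection{Main results}
Theorem \ref{thm:HL} only takes into account whether a face is empty. We show that the bound keeps falling as the matching number of the face grows, and we determine the exact rate.

\begin{thm}\label{thm:general}
Let $G$ be a graph and $H\in\NM_k(G)$. Then the link of $H$ is $(3k-3-\nu(H))$-Leray. If $H$ is a matching and $G=K_n$ with $n\ge2k$, this is exactly its Leray number.
\end{thm}

In bipartite graphs the answer is not linear in $\nu(H)$. In particular, the bound $2k-3$ cannot be improved until $\nu(H)$ exceeds $k/2$.

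\begin{thm}\label{thm:bipartite}
Let $G$ be a bipartite graph and $H\in\NM_k(G)$. Then the link of $H$ is $d$-Leray for
\[d=2k-1-\left\lceil\frac{k}{k-\nu(H)}\right\rceil .\]
If $H$ is a matching and $G=K_{r,s}$ with $r,s\ge k$, this is exactly its Leray number.
\end{thm}

Theorem \ref{thm:HL} corresponds to the values $\nu(H)=0$ and $\nu(H)=1$. We also strengthen its first assertion in another direction. A \emph{$d$-collapse} picks a face with at most $d$ elements that lies in a unique maximal face, and deletes all faces containing it. A complex is \emph{$d$-collapsible} if all its faces can be deleted by a sequence of $d$-collapses. Wegner \cite{Weg} showed that such complexes are $d$-Leray.

\begin{thm}\label{thm:collapse}
For every graph $G$, the complex $\NM_k(G)$ is $(3k-3)$-collapsible.
\end{thm}

The bipartite analogue, with $2k-2$, is contained in \cite{AHJ}.

\subsection{Rainbow matchings}
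Let $E_1,\dots,E_m$ be edge sets in a graph. We call their indices \emph{colours}. A set of edges is \emph{rainbow} if its edges $e$ can be given distinct colours $i$ with $e\in E_i$.

By theorems of Drisko \cite{Dri} and of Aharoni and Berger \cite{AB}, any $2k-1$ matchings of size $k$ in a bipartite graph have a rainbow matching of size $k$. In general graphs $2k$ matchings are conjectured to suffice \cite{BGS,ABCHS}. Aharoni, Berger, Chudnovsky, Howard and Seymour \cite{ABCHS} proved the bound $3k-2$. Holmsen and Lee deduced from Theorem \ref{thm:HL} that it also holds for non-empty sets with $\nu(E_i\cup E_j)\ge k$ for all $i\ne j$. The best bound known to us is $3k-3$ for $k\ge3$, due to Aharoni, Briggs, Kim and Kim \cite{ABKK}. We lower the leading constant in both settings.

\begin{thm}\label{thm:rainbow}
Edge sets $E_1,\dots,E_m$ in a graph have a rainbow matching of size $k$ if either
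\begin{enumerate}
\item $\nu(E_i)\ge k$ for all $i$, and $m\ge \frac83k+7$; or
\item $\nu(E_i\cup E_j)\ge k$ for all $i\ne j$, and $m\ge\frac83k+16$.
\end{enumerate}
\end{thm}

The proof of this theorem is combinatorial and does not use the Leray bounds.

\subsection{Outline of paper}
Section \ref{sec:prelim} collects homological tools and recalls the Gallai--Edmonds theorem. In Section \ref{sec:collapse} we partition $\NM_k(G)$ into intervals by linear programming and prove Theorem \ref{thm:collapse}. Theorems \ref{thm:general} and \ref{thm:bipartite} are proved in Section \ref{sec:main}, and Theorem \ref{thm:rainbow} in Section \ref{sec:rainbow}. Section \ref{sec:final} states what remains open.

\subsection{Notation}
We write $K_V$ and $K_{X,Y}$ for the complete and complete bipartite graphs on the indicated vertex sets. The subgraph of $H$ induced on $W$ is $H[W]$, and $H[X,Y]=H\cap K_{X,Y}$. A matching \emph{misses} a vertex if none of its edges contains it. A graph on $W$ is \emph{factor critical} if every vertex of $W$ is the only vertex missed by some matching. Parallel edges are allowed in Lemma \ref{lem:apex} and Section \ref{sec:collapse}.

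\section{Preliminaries}\label{sec:prelim}

\subsection{Homology of convex families}
A family $\FF$ of subsets of a finite set $E$ is \emph{convex} if it contains the interval $[\sigma,\tau]=\{\rho:\sigma\subseteq\rho\subseteq\tau\}$ whenever $\sigma,\tau\in\FF$. Such a family is the difference of two simplicial complexes. It therefore spans a chain complex, whose boundary map is the simplicial one with terms outside $\FF$ omitted.

We grade this chain complex by \emph{cardinality}. Let $h(\FF)$ be the largest degree in which it has non-zero homology, or $-\infty$ if there is none. For a simplicial complex, degree $i$ corresponds to reduced homology in dimension $i-1$. By \cite[Proposition 3.1]{KM},
\begin{equation}\label{eq:links}
\text{a complex is $d$-Leray if and only if the link $\LL$ of every face has $h(\LL)\le d$.}
\end{equation}
For families on disjoint ground sets, let $\FF_1*\FF_2=\{\sigma_1\cup\sigma_2:\sigma_i\in\FF_i\}$. We use four standard facts.
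\begin{itemize}
\item[(F1)] An interval $[\sigma,\tau]$ has no homology unless $\sigma=\tau$. In particular $h([\sigma,\tau])\le|\sigma|$.
\item[(F2)] $h(\FF_1*\FF_2)=h(\FF_1)+h(\FF_2)$.
\item[(F3)] If $\varphi$ is an order-preserving map from $\FF$ to a poset, then $h(\FF)\le\max_q h(\varphi^{-1}(q))$.
\item[(F4)] If $\KK$ is a simplicial complex on $E\ne\emptyset$, then $h(2^E\setminus\KK)=h(\KK)+1$.
\end{itemize}
Here (F2) is the K\"unneth formula. Facts (F3) and (F4) follow from long exact sequences; for (F3), add the fibres one at a time along a linear extension of the poset.

\begin{lemma}[Pivot lemma]\label{lem:pivot}
Let $\KK$ be a simplicial complex on $E$, and let $S\subseteq E$ meet every minimal non-face in at most one element. Then $\KK$ has the same homology as the convex family
\[\PP=\{\sigma\in\KK:\sigma\cap S=\emptyset,\text{ and }\sigma\cup\{e\}\notin\KK\text{ for all }e\in S\}.\]
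\end{lemma}

\begin{proof}
For a face $\rho$ disjoint from $S$, let $S_\rho=\{e\in S:\rho\cup\{e\}\in\KK\}$. By the hypothesis on $S$, the faces $\sigma$ with $\sigma\setminus S=\rho$ form the interval $[\rho,\rho\cup S_\rho]$. The union of the intervals with $S_\rho\ne\emptyset$ is a subcomplex, and it has no homology by (F1) and (F3). Its complement in $\KK$ is $\PP$.
\end{proof}

Every minimal non-face of $\LL_k(G,H)$ is a matching. So we may take $S$ to be the set of edges at one vertex, which gives the following.

\begin{lemma}[Apex lemma]\label{lem:apex}
Let $H\in\NM_k(G)$, and let $u$ be a vertex that is isolated in $H$ but not in $G$. Then $\LL_k(G,H)$ has the same homology as the family of all $\sigma\subseteq(G-u)\setminus H$ such that $\nu(\sigma\cup H)=k-1$ and each neighbour of $u$ in $G$ is missed by some maximum matching of $\sigma\cup H$.
\end{lemma}

\subsection{The Gallai--Edmonds decomposition}
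Let $F$ be a graph on $V$. Let $D$ be the set of vertices missed by some maximum matching, $A$ the set of vertices outside $D$ with a neighbour in $D$, and $C=V\setminus(D\cup A)$. Let $D_1,\dots,D_r$ be the vertex sets of the components of $F[D]$. We call $(D_1,\dots,D_r;A;C)$ the \emph{decomposition} of $F$.

\begin{thm}[Gallai--Edmonds; see \cite{LP}]\label{thm:GE}
The decomposition has the following properties.
\begin{enumerate}
\item Each $F[D_i]$ is factor critical, $F[C]$ has a perfect matching, and no edge joins two different sets among $D_1,\dots,D_r,C$.
\item For each $i$, the set $A$ can be matched into distinct components other than $D_i$.
\item Each maximum matching consists of $(|D_i|-1)/2$ edges in each $D_i$, a perfect matching of $C$, and a matching of $A$ into distinct components.
\end{enumerate}
\end{thm}

Conversely, a partition of $V$ with $r\geq1$ that satisfies (1) and (2) is the decomposition of $F$. Indeed, by (1) a matching has at most $\sum_i(|D_i|-1)/2+|A|+|C|/2$ edges, and a matching of this size covers $A\cup C$. By (1) and (2), each vertex of $\bigcup D_i$ is missed by a matching of this size, and each vertex of $A$ has a neighbour in $\bigcup D_i$.

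\section{Proof of Theorem \ref{thm:collapse}}\label{sec:collapse}

We follow Wegner's sweeping argument \cite{Weg}, in the linear programming form given to it in \cite{AHJ}. The additional ingredients are Edmonds' odd set constraints \cite{Edm} and the laminar dual solutions of Cunningham and Marsh \cite{CM}.

\subsection{Dual vectors}
Let $G$ be a graph on a set $V$ of $n$ vertices. Choose weights $w_e\in(1,1+1/k)$, for $e\in G$, that are linearly independent over $\mathbb Q$. A \emph{dual vector} $p$ consists of numbers $y_v\ge0$ for $v\in V$, and $z_B\ge0$ for the odd sets $B\subseteq V$ with $|B|\ge3$. In the \emph{bipartite setting}, where $G$ has vertex classes $X$ and $Y$, we omit the $z_B$. Put
\[p(uv)=y_u+y_v+\sum_{B\ni u,v}z_B,\qquad \val(p)=\sum_v y_v+\sum_B\frac{|B|-1}{2}\,z_B .\]
For $F\subseteq G$, let $Q(F)$ be the polyhedron of dual vectors with $p(e)\ge w_e$ for all $e\in F$. The minimum of $\val$ on $Q(F)$ equals the maximum weight of a matching in $F$. This is Edmonds' theorem, or Egerv\'ary's theorem in the bipartite setting; see \cite{LP}. By the choice of weights, the minimum is less than $k$ exactly when $\nu(F)<k$.

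Order the dual vectors lexicographically: first by $\val$, then by
\[\psi(p)=\sum_B(|B|-1)(2n-|B|)\,z_B,\]
and then by the coordinates in a fixed order. In the bipartite setting we use $\psi(p)=-\sum_{x\in X}y_x$ instead. Let $p_F$ be the least element of $Q(F)$. It is a vertex of $Q(F)$, and the map $F\mapsto p_F$ is order-preserving. Define
\[T(p)=\{e\in G:p(e)=w_e\},\qquad S(p)=\{e\in G:p(e)\ge w_e\}.\]

\begin{lemma}\label{lem:interval}
Let $p=p_F$. Then $|T(p)|$ is the number of non-zero coordinates of $p$, and the graphs $F'$ with $p_{F'}=p$ form the interval $[T(p),S(p)]$.
\end{lemma}

\begin{proof}
Let $p$ have $s$ non-zero coordinates. Since $p$ is a vertex of $Q(F)$, at least $s$ edges of $F$ belong to $T(p)$. The weights of the edges in $T(p)$ are sums of these $s$ coordinates and are independent over $\mathbb Q$, so $|T(p)|\le s$. Hence $|T(p)|=s$ and $T(p)\subseteq F\subseteq S(p)$. The same argument applies to any $F'$ with $p_{F'}=p$.

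Conversely, let $F'\in[T(p),S(p)]$. Then $p\in Q(F')$. If $Q(F')$ had a smaller element, a small step from $p$ towards it would stay in $Q(F)$, because the constraints from $F\setminus T(p)$ are strict at $p$. This contradicts $p=p_F$.
\end{proof}

\begin{lemma}\label{lem:size}
Let $\nu(F)<k$ and $p=p_F$, and let $M$ be a matching of maximum weight in $F$. Then $|M|=\nu(F)$, $M\subseteq T(p)$, and $y_v=0$ whenever $M$ misses $v$. Moreover $|T(p)|\le3|M|$, and $|T(p)|\le2|M|$ in the bipartite setting.
\end{lemma}

\begin{proof}
The equality $|M|=\nu(F)$ follows from the choice of weights. The next two assertions are complementary slackness. So is the fact that $M$ has $(|B|-1)/2$ edges inside each set $B$ with $z_B>0$. By Lemma \ref{lem:interval}, it remains to show that there are at most $|M|$ such sets.

Suppose two of them, $B$ and $B'$, intersect and are not nested. Subtract a small $\theta>0$ from $z_B$ and $z_{B'}$. If $|B\cap B'|$ is odd, add $\theta$ to $z_{B\cap B'}$ and $z_{B\cup B'}$. Otherwise add $\theta$ to $z_{B\setminus B'}$, to $z_{B'\setminus B}$, and to $y_v$ for each $v\in B\cap B'$. One-element sets are ignored here. No $p(e)$ decreases, and $\val$ is unchanged. But $\psi$ decreases, since $(x-1)(2n-x)$ is increasing and strictly concave on $[1,n]$ and vanishes at $1$. This is a contradiction.

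So any two of the sets are disjoint or nested. The maximal ones strictly inside a given set $B$ are disjoint and odd, so together they contain fewer than $(|B|-1)/2$ edges of $M$. Thus $B$ is the smallest of the sets containing some edge of $M$, and there are at most $|M|$ sets.
\end{proof}

\subsection{The collapse}
\begin{proof}[Proof of Theorem \ref{thm:collapse}]
The intervals $[T(p),S(p)]$, for $p=p_F$ with $\val(p)<k$, partition $\NM_k(G)$. Delete them in decreasing order of $p$. When we reach $p$, any remaining face $F\supseteq T(p)$ has $p_F\ge p$, and hence $p_F=p$. So $S(p)$ is the only maximal face containing $T(p)$. By Lemma \ref{lem:size}, deleting the interval is a $(3k-3)$-collapse.
\end{proof}

On the link of $H$, the fibres of the map $\sigma\mapsto p_{\sigma\cup H}$ are the intervals $[T(p)\setminus H,S(p)\setminus H]$. So (F1), (F3) and Lemma \ref{lem:size} give the following.

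\begin{cor}\label{cor:lp}
If a convex family $\PP\subseteq\LL_k(G,H)$ is a union of fibres of this map, then
\[h(\PP)\le\max_{\sigma\in\PP}|T(p_{\sigma\cup H})\setminus H|.\]
In particular $h(\LL_k(G,H))\le3k-3$, and $h(\LL_k(G,H))\le2k-2$ if $G$ is bipartite.
\end{cor}

\section{Proof of Theorems \ref{thm:general} and \ref{thm:bipartite}}\label{sec:main}

We first bound the homology of links in complete graphs and complete bipartite graphs. We then pass to arbitrary graphs and prove sharpness.

\subsection{Complete graphs}

\begin{prop}\label{prop:complete}
If $H\subseteq K_V$ and $\nu(H)<k$, then $h(\LL_k(K_V,H))\le3k-3-\nu(H)$.
\end{prop}

As in \cite{LSW,HL}, we pivot on an edge, split the remaining graphs by their decompositions, and express each part as a join. The difference lies in the factor critical terms. The apex lemma turns them back into links, on one more vertex. When both ends of the pivot edge are non-isolated in $H$, these links have fewer vertices than $V$, so induction applies to them directly.

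We prove the proposition for all $k$ by induction on $|V|$, and then on $|K_V\setminus H|$. The case $H=\emptyset$ is in Corollary \ref{cor:lp}, so assume $H\ne\emptyset$. Write $\LL=\LL_k(K_V,H)$.

\subsection*{A special case}
Suppose $H=K_Q$, where $q=|Q|\ge2$. Let $U=V\setminus Q$, and list the edges of $K_U$ as $e_1,\dots,e_N$. Map $\sigma\in\LL$ to the largest $i$ with $e_i\in\sigma$, or to $0$ if there is none. By (F3) it suffices to bound $h$ on the fibres.

A non-empty fibre over $i\ge1$ is obtained by adding $e_i$ to each face of an induced subcomplex of $\LL_k(K_V,H\cup\{e_i\})$. Since $\nu(H\cup\{e_i\})=\nu(H)+1$, this last complex is $(3k-4-\nu(H))$-Leray, by induction and \eqref{eq:links}. So the fibre satisfies the bound.

For $\sigma\subseteq K_{U,Q}$ we have $\nu(\sigma\cup K_Q)=\lfloor(q+\nu(\sigma))/2\rfloor$. Hence the fibre over $0$ is $\NM_l(K_{U,Q})$, where $l=2k-q\ge1$. If $l>q$ it is a full simplex, and $h\le0$. If $l\le q$, then $l/2\le q-1$, and Corollary \ref{cor:lp} gives
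\[h(\NM_l(K_{U,Q}))\le2l-2\le\tfrac32l+q-3\le3k-3-\nu(H).\]

\subsection*{The reduction}
In the remaining case there are two vertices $v,w$ that are non-adjacent and non-isolated in $H$. Apply Lemma \ref{lem:pivot} with $S=\{vw\}$. It shows that $\LL$ has the homology of the family $\PP$ of those $\sigma$ for which $\sigma\cup H$ has matching number $k-1$ and has a maximum matching missing both $v$ and $w$.

Adding edges to a graph without changing its matching number can only enlarge $D$, $D\cup A$, and the relation of lying in a common $D_i$. So the map sending $\sigma\in\PP$ to the decomposition of $\sigma\cup H$ is order-preserving. By (F3) it suffices to bound $h(\FF)$ for a non-empty fibre $\FF$.

Let $(D_1,\dots,D_r;A;C)$ be the corresponding decomposition. Put $|D_i|=2b_i+1$, $|A|=a$ and $|C|=2c$, so that $k-1=\sum b_i+a+c$. By Theorem \ref{thm:GE}(3), $v$ and $w$ lie in different components, say $D_1$ and $D_2$.

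\subsection*{The join structure}
For $W\subseteq V$, let $\FC(W)$ be the family of all $\sigma\subseteq K_W\setminus H$ such that $\sigma\cup H[W]$ is factor critical on $W$. Define $\PM(W)$ in the same way, requiring a perfect matching instead.

Contract each of $D_1\cup D_2,D_3,\dots,D_r$ to a single vertex, keeping parallel edges, and let $X$ be the set of these $r-1$ vertices. Let $\BB$ be the family of all $\sigma\subseteq K_{D,A}\setminus H$ such that, for every $x\in X$, the contraction of $\sigma\cup H[D,A]$ has a matching that covers $A$ and misses $x$. Finally, let $Z=(K_A\cup K_{A,C})\setminus H$. The next claim is a variant of \cite[Claim 5.1]{HL}.

\begin{claim}\label{cl:join}
$\FF=\FC(D_1)*\dots*\FC(D_r)*\BB*\PM(C)*2^Z$.
\end{claim}

\begin{proof}
Let $\sigma\in\FF$. By Theorem \ref{thm:GE}(1), only the factor $\BB$ needs checking. By Hall's theorem it is enough that each non-empty $A'\subseteq A$ has more than $|A'|$ neighbours in $X$. A maximum matching missing $v$ and $w$ matches $A$ into $D_3,\dots,D_r$, so $A'$ is adjacent to at least $|A'|$ of these components. If it is adjacent to exactly $|A'|$ of them, then it also has a neighbour in $D_1\cup D_2$, by Theorem \ref{thm:GE}(2).

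Now let $\sigma$ lie in the join. Since $\FF$ is non-empty, no edge of $H$ joins two different sets among $D_1,\dots,D_r,C$. So $\sigma\cup H$ satisfies (1) and (2) of Theorem \ref{thm:GE}. It therefore has the prescribed decomposition and matching number $k-1$. Taking $x$ to be the contraction of $D_1\cup D_2$ gives a maximum matching that misses $v$ and $w$.
\end{proof}

\subsection*{The endgame}
We bound each factor of the join.

The component $D_i$ avoids at least one of $v$ and $w$. It also avoids a neighbour of that vertex in $H$, so $|D_i|\le|V|-2$. Let $u$ be a new vertex. By Lemma \ref{lem:apex}, $\FC(D_i)$ has the homology of $\LL_{b_i+1}(K_{D_i\cup\{u\}},H[D_i])$. Induction gives
\[h(\FC(D_i))\le3b_i-\nu(H[D_i]).\]

Next, add to the contraction of $K_{D,A}$ a new vertex adjacent to all of $X$. By Lemma \ref{lem:apex}, $\BB$ has the homology of a link in the complex $\NM_{a+1}$ of this bipartite graph. So $h(\BB)\le2a$ by Corollary \ref{cor:lp}.

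If $H[C]$ has a perfect matching on $C$, then $\PM(C)$ is an interval containing $\emptyset$. Otherwise it is the complement of $\LL_c(K_C,H[C])$, and we use (F4) and induction. In both cases
\[h(\PM(C))\le3c-\nu(H[C]).\]

Lastly, $h(2^Z)\le0$. Every edge of $H$ meets $A$ or lies inside one of $D_1,\dots,D_r,C$, so $\nu(H)\le a+\sum\nu(H[D_i])+\nu(H[C])$. By (F2),
\[h(\FF)\le3\Big(\sum b_i+a+c\Big)-\Big(a+\sum\nu(H[D_i])+\nu(H[C])\Big)\le3k-3-\nu(H).\]
This proves Proposition \ref{prop:complete}.\qed

\subsection{Complete bipartite graphs}

\begin{prop}\label{prop:bipartite}
Let $|X|,|Y|\ge k$, let $H\subseteq K_{X,Y}$, and suppose $g=k-\nu(H)\ge1$. Then $h(\LL_k(K_{X,Y},H))\le2k-1-\lceil k/g\rceil$.
\end{prop}

There are two cases. In the \emph{first case}, no vertex of $Y$ is isolated in $H$. We then put $G=K_{X,Y}$ and $\PP=\LL_k(G,H)$. In the \emph{second case}, some $u\in Y$ is isolated in $H$. We then put $G=K_{X,Y}-u$, and let $\PP\subseteq\LL_k(G,H)$ be the family obtained by applying Lemma \ref{lem:apex} to $K_{X,Y}$ and $u$. In both cases we must bound $h(\PP)$.

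We apply Section \ref{sec:collapse} to $G$ in the bipartite setting, with weights that favour $H$. Take $w_e=1+\delta+\eta_e$ for $e\in H$ and $w_e=1+\eta_e$ otherwise. Here $\delta>0$ is small in terms of $n=|X|+|Y|$, and the generic numbers $\eta_e>0$ are much smaller than $\delta/n$.

\subsection*{Levels}
Let $F=\sigma\cup H$ with $\sigma\in\LL_k(G,H)$. Let $p=p_F$ and $T=T(p)$, and let $M$ be as in Lemma \ref{lem:size}.

Every component of the spanning subgraph $T$ contains a vertex with $y_v=0$. Otherwise we could add a small number of either sign to $y$ on its vertices in $X$, and subtract it on its vertices in $Y$, without leaving $Q(F)$. This is impossible, as $p$ is a vertex of $Q(F)$.

So each $y_v$ is an alternating sum of the weights along a path in $T$. Up to an error much smaller than $\delta$, it equals either $\delta\lambda(v)$ or $1-\delta\lambda(v)$, for an integer $\lambda(v)$ with $|\lambda(v)|\le n$. We call $\lambda(v)$ the \emph{level} of $v$, and let $A$ be the set of vertices of the second kind. The constraints defining $Q(F)$ give the following.
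\begin{itemize}
\item[(a)] Vertices outside $A$ have non-negative levels. Vertices with $y_v=0$, including all those missed by $M$, lie outside $A$ and have level $0$.
\item[(b)] Every edge of $F$ meets $A$. If $ad\in H$ with $a\in A$ and $d\notin A$, then $\lambda(d)>\lambda(a)$.
\item[(c)] Every edge of $T$ has the form $ad$ with $a\in A$ and $d\notin A$. The difference $\lambda(d)-\lambda(a)$ is $1$ if $ad\in H$, and $0$ otherwise.
\end{itemize}
In particular $|A|=|M|=\nu(F)$, so every maximum matching of $F$ covers $A$.

\begin{claim}\label{cl:union}
In the second case, $\sigma\in\PP$ if and only if $|A|=k-1$ and $A\subseteq Y$.
\end{claim}

\begin{proof}
Necessity follows from the preceding sentence. Conversely, suppose $|A|=k-1$ and $A\subseteq Y$, but every maximum matching of $F$ covers some fixed $x\in X$. By Hall's theorem, some non-empty $A'\subseteq A$ has at most $|A'|$ neighbours in $F$. Decrease $y$ slightly on $A'$, and increase it by the same amount on these neighbours. We stay in $Q(F)$, $\val$ does not increase, and $\psi$ decreases. This contradicts $p=p_F$.
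\end{proof}

Since $A$ depends only on $p$, Corollary \ref{cor:lp} applies to $\PP$ in both cases. From now on let $\sigma\in\PP$, and put $s=|T\cap H|$.

\subsection*{Layers}
The \emph{side} of an edge of $T$ is the class, $X$ or $Y$, that contains its end in $A$. By (a) and (c), the two ends of an edge of $M\setminus H$ have the same non-negative level. Partition $M\setminus H$ into non-empty \emph{layers} according to side and level.

\begin{claim}\label{cl:layers}
Each layer has at most $g-1$ edges, and there are at most $s+1$ layers.
\end{claim}

\begin{proof}
Consider a layer of side $Y$ and level $i$; side $X$ is symmetric. By (b), every edge of $H$ meets the set
\[(A\cap X)\ \cup\ \{a\in A\cap Y:\lambda(a)<i\}\ \cup\ \{d\in X\setminus A:\lambda(d)>i\}.\]
By (a), $M$ covers this set. By (c), the set contains at most one end of each edge of $M$, and no end of an edge in the layer. So the layer has at most $|M|-\nu(H)\le g-1$ edges.

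Now take a layer of level $i\ge1$, and follow a path in $T$ from it to a vertex of level $0$. All edges of the path have the same side as the layer. By (c), one of them is an edge of $H$ with ends at levels $i-1$ and $i$. This assigns distinct edges of $T\cap H$ to the layers of positive level.

In the second case only the side $Y$ occurs, by Claim \ref{cl:union}. So there is at most one layer of level $0$, and we are done.

In the first case there are at most two layers of level $0$. Choose a vertex of $Y$ missed by $M$, and a neighbour $a$ of it in $H$. By (a) and (b), $a\in A$ and $\lambda(a)<0$. By (a) and (c), the edge of $M$ at $a$ belongs to $T\cap H$ and has ends at levels $-1$ and $0$. This edge was not assigned to any layer, so at most $s-1$ layers have positive level.
\end{proof}

Claim \ref{cl:layers} gives $|M|\le s+(s+1)(g-1)$, that is, $s+1\ge(|M|+1)/g$. By Lemma \ref{lem:size},
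\[|T\setminus H|\le2|M|-s\le2|M|+1-\lceil(|M|+1)/g\rceil.\]
The right-hand side increases with $|M|$, and $|M|\le k-1$. Proposition \ref{prop:bipartite} now follows from Corollary \ref{cor:lp}.\qed

\subsection{General case and sharpness}
The links of faces of $\LL_k(G,H)$ are the complexes $\LL_k(G,H')$ with $H'\supseteq H$, and the bounds in both propositions are non-increasing in $\nu(H)$. By \eqref{eq:links}, they are therefore Leray bounds. Passing to a subgraph of $G$ that contains $H$ gives an induced subcomplex of the link. This proves the upper bounds in Theorems \ref{thm:general} and \ref{thm:bipartite}.

For sharpness, fix $0\le j<k$. By symmetry, it suffices to find a graph $G$ on $2k$ vertices, and a matching $H\subseteq G$ of size $j$, for which $h(\LL_k(G,H))$ equals the bound. For Theorem \ref{thm:bipartite}, $G$ must be a subgraph of $K_{k,k}$.

For Theorem \ref{thm:general}, take $k-1$ triangles $va_ib_i$ that share only $v$, and add a vertex $u$ adjacent to all others. Let $H=\{a_1b_1,\dots,a_jb_j\}$. No proper spanning subgraph of $G-u$ is factor critical. So the family in Lemma \ref{lem:apex} consists of the single set $(G-u)\setminus H$, which has $3k-3-j$ elements.

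For Theorem \ref{thm:bipartite}, let $g=k-j$ and $r=\lceil k/g\rceil$. Write $k=k_1+\dots+k_r$ with $k_1=\dots=k_{r-1}=g\ge k_r\geq1$. Take disjoint bipartite graphs $G_i$ with classes $X_i,Y_i$ of size $k_i$, where $G_i$ is a cycle if $k_i\ge2$ and a single edge otherwise. Let $H$ match $X_{i+1}$ into $Y_i$ for each $i<r$, so that $|H|=j$. Let $G=H\cup\bigcup G_i$.

A perfect matching of $G$ must match $X_1$ with $Y_1$, then $X_2$ with $Y_2$, and so on. Hence the complement of $\LL_k(G,H)$ is the join, over all $i$, of the families of subgraphs of $G_i$ that contain a perfect matching. The $i$th family has $h=2k_i-1$. This is clear for an edge. For a cycle, the family is the complement of the join of two simplex boundaries, each with $h=k_i-1$. By (F2) and (F4), $h(\LL_k(G,H))=2k-r-1$.\qed

\section{Proof of Theorem \ref{thm:rainbow}}\label{sec:rainbow}

The proof in \cite{ABCHS} grows an alternating forest, at a cost of up to three colours per matching edge. It was observed in \cite{ABKK} that contracting an odd cycle of length at least five saves a colour, so triangles are the obstacle. We leave triangles uncontracted. Nine unused matchings then let us release about one colour for each triangle.

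\subsection{Frames}
Let $V$ be the vertex set of the graph. A \emph{frame} $\Phi$ consists of the following data.
\begin{itemize}
\item A partition of $V$ into two-element sets, called \emph{pairs}, and odd sets, called \emph{nodes}. A pair carries the edge between its vertices. A node $X$ carries a factor critical graph on $X$ with at most $\frac54(|X|-1)$ edges. In particular $|X|=1$ or $|X|\ge5$.
\item A collection of three-element sets of nodes, called \emph{triples}, such that the incidence graph between nodes and triples is a forest. Its components are the \emph{trees}. A \emph{side} is a set of two nodes in a triple, and an edge \emph{lies on} a side if it joins these two nodes.
\item Edges carried by the triples. A \emph{closed} triple carries one edge on each side. An \emph{open} triple has a designated node, its \emph{hinge}, which is a single vertex and belongs to no other triple. It carries one edge on each of the two sides at the hinge. Its third side is its \emph{gap}.
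\end{itemize}
Adding an edge on the gap closes an open triple. The edge carried on a side may be replaced by any other edge lying on that side.

Let $\beta=\sum_X(|X|-1)/2$, summed over the nodes. Let $a$, $t$ and $c$ be the numbers of open triples, closed triples and pairs. The \emph{rank} of $\Phi$ is $\beta+a+t+c$, and its number of edges satisfies
\begin{equation}\label{eq:cost}
|\Phi|\le\tfrac52\beta+2a+3t+c.
\end{equation}
An edge is \emph{improving} if neither end is a hinge, and it joins either a node to a pair, or two distinct nodes that lie in no common triple.

\begin{lemma}\label{lem:improve}
Let $e$ be improving for a frame $\Phi$ of rank $r$. Then among $e$ and the edges of $\Phi$ one can find a matching of size $r+1$, or a frame of rank $r$ with larger $\beta$, or a frame of rank $r$ with the same $\beta$ and smaller $c$.
\end{lemma}

\begin{proof}
Let $e=uv$. Suppose first that $u$ lies in a node $X$ and $v$ in a pair $\{v,v'\}$. Replace the pair by two nodes, and add the open triple $\{X,\{v\},\{v'\}\}$ with hinge $v$ and edges $uv$, $vv'$. This keeps $\beta$ and the rank, and decreases $c$.

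Suppose next that $u$ and $v$ lie in different trees. Each tree has a matching that misses only a prescribed non-hinge vertex. To see this, root the tree at the node of that vertex. In each triple take the edge between the two nodes farther from the root. This edge exists because the third node is not a hinge. Then complete the matching inside the nodes, using factor criticality. Do this in every tree, prescribing $u$ and $v$ in their own trees. Together with the pairs and $e$, we get a matching of size $r+1$.

Finally, suppose the nodes $X_0\ni u$ and $X_j\ni v$ are joined by a path $X_0,L_1,X_1,\dots,L_j,X_j$ of the incidence graph, where $j\ge2$. Let $Y_i$ be the third node of $L_i$. No $X_i$ is a hinge, so $\Phi$ has edges from $Y_i$ to both $X_{i-1}$ and $X_i$. With $e$, these edges join $2j+1$ nodes in an odd cycle. The union of these edges and the graphs on the nodes is factor critical: given a vertex, pair off the other $2j$ nodes along the cycle and complete inside each node.

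Merge the $2j+1$ nodes into one node carrying this graph, and discard $L_1,\dots,L_j$. The bound on its number of edges holds because $2j+1\le\frac54\cdot2j$. The result is a frame of rank $r$ in which $\beta$ has increased by $j$.
\end{proof}

A matching \emph{meets} a side if it has an edge lying on it.

\begin{lemma}\label{lem:count}
Let $M$ be a matching with no improving edge for a frame of rank $r$. Suppose $M$ meets $x$ gaps, and there are $y$ closed triples of which it meets no side. Then $|M|\le r+x-y$.
\end{lemma}

\begin{proof}
At most $a$ edges of $M$ contain a hinge, and at most $c$ lie within the union of the pairs. Every other edge lies inside a non-hinge node, on a side of one of the other $t-y$ closed triples, or on one of the $x$ gaps.

These triples and gaps form a hyperforest on the non-hinge nodes. Consider a component with $t'$ triples and $x'$ gaps, whose nodes contribute $\beta'$ to $\beta$. It has $2t'+x'+1$ nodes, and hence $2\beta'+2t'+x'+1$ vertices. So it contains at most $\beta'+t'+x'$ edges of $M$. Summing over the components gives $|M|\le a+c+\beta+(t-y)+x$.
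\end{proof}

\subsection{An extremal frame}
Let $s=1$ in part (1) of the theorem and $s=2$ in part (2). Then the union of any $s$ of the sets $E_i$ contains a matching of size $k$. Let $r$ be the largest size of a rainbow matching, and suppose $r<k$. The hypothesis on $m$ gives
\begin{equation}\label{eq:m}
m\ge\tfrac83r+9s.
\end{equation}
A rainbow matching of size $r$ is a frame of rank $r$, in which the missed vertices are the nodes. Among all frames of rank $r$ whose edge set is rainbow, choose $\Phi$ with $\beta$ maximum, then $c$ minimum, and then $t$ minimum. Fix a rainbow colouring of its edges. From now on $\beta,a,t,c$ refer to $\Phi$.

\begin{claim}\label{cl:small}
$|\Phi|\le\frac83r$.
\end{claim}

\begin{proof}
Call a node a \emph{leaf} if it lies in exactly one triple. A leaf in a closed triple has at least five vertices. Otherwise we could open the triple with this leaf as its hinge, decreasing $t$.

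Consider a tree with $t'\ge1$ closed and $a'$ open triples, whose nodes contribute $\beta'$ to $\beta$. Triples have degree three in the incidence graph, so the tree has at least $t'+a'+2$ leaves. Each open triple contains at most two leaves, and the closed triples contain at most $\beta'/2$ in total. Hence $t'\le a'+\beta'/2$.

Summing gives $t\le a+\beta/2$. By \eqref{eq:cost}, $|\Phi|\le\frac83\beta+\frac73a+\frac83t+c\le\frac83r$.
\end{proof}

\subsection{Releasing colours}
By \eqref{eq:m} and Claim \ref{cl:small}, we can reserve nine disjoint groups of $s$ colours not used on $\Phi$. Choose a matching $M_i$ of size $r+1$ in the union of the sets of the $i$th group.

A side is \emph{popular} if at least three of $M_1,\dots,M_9$ meet it. A colour is \emph{spare} if it is not reserved, and it is either unused or used on an edge of $\Phi$ that lies on a popular side. If $f$ popular sides carry an edge of $\Phi$, the number of spare colours is
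\begin{equation}\label{eq:spare}
m-|\Phi|-9s+f.
\end{equation}

We now obtain a frame $\Psi$, not necessarily rainbow, by closing triples of $\Phi$ in two stages. In the first stage, close every triple whose gap is popular. In the second stage, repeat the following as long as possible: if a spare colour that has not yet been \emph{spent} has an edge on a gap, close the triple with this edge and spend the colour on it. Let $\ell$ be the number of triples closed in the second stage.

\begin{claim}\label{cl:noimprove}
No edge of any $M_i$, and no edge of an unspent spare colour, is improving for $\Psi$.
\end{claim}

\begin{proof}
Suppose $e$ is such an edge. Starting from $\Phi$, close only those triples whose hinge is an end of $e$. There are at most two of them, and they are closed in $\Psi$. The edge $e$ is improving for the resulting frame. We show that this frame together with $e$ can be made rainbow by choosing suitable edges on its sides.

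There are at most three new items: the edge $e$, and the gaps being closed. Each requires at most one reserved group, as follows.
\begin{itemize}
\item If $e\in M_i$, it takes a colour from group $i$.
\item A gap closed in the first stage is popular. It takes an edge of some $M_j$, with a colour from group $j$.
\item Any other item takes its own spare colour, and these colours are distinct. If that colour is in use on $\Phi$, then it is used on a popular side. We replace the edge on that side by an edge of some $M_j$, with a colour from group $j$.
\end{itemize}
The popular sides involved are distinct, and each has at least three groups available. So, serving $e$ first, we can choose all the groups to be distinct. Lemma \ref{lem:improve} now contradicts the maximality of $r$ or the choice of $\Phi$.
\end{proof}

\subsection{The endgame}
Suppose $s$ spare colours were unspent. The union of their sets contains a matching of size $r+1$. By Claim \ref{cl:noimprove} and Lemma \ref{lem:count}, this matching meets a gap of $\Psi$, so the second stage would not have ended. Hence there are at most $\ell+s-1$ spare colours.

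Next apply Lemma \ref{lem:count} to $M_i$ and $\Psi$, and call the resulting numbers $x_i$ and $y_i$. Since $|M_i|=r+1$, we have $y_i\le x_i-1$. The frame $\Psi$ has at most $a$ gaps, and none is popular. Therefore
\[\sum_{i=1}^9y_i\le2a-9.\]
Let $b$ be the number of closed triples of $\Psi$ with no popular side. At most six of the $M_i$ meet a side of such a triple, so it contributes at least three to the sum. Thus $b\le\frac23a-3$.

Consider the $t+\ell$ triples that are closed in $\Phi$ or were closed in the second stage. All but at most $b$ of them have a popular side. Such a side carries an edge of $\Phi$, because the gaps closed in the second stage are not popular. So $f\ge t+\ell-b$.

Comparing \eqref{eq:spare} with the bound $\ell+s-1$, and using \eqref{eq:cost}, we get
\[m\le|\Phi|-t+b+10s-1\le\tfrac52\beta+\tfrac83a+2t+c+10s-4\le\tfrac83r+10s-4.\]
Since $s\le2$, this contradicts \eqref{eq:m}. Theorem \ref{thm:rainbow} follows.\qed

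\section{Final Remarks}\label{sec:final}

Theorems \ref{thm:general} and \ref{thm:bipartite} give the best possible Leray bounds in terms of $k$ and $\nu(H)$. We do not know whether the link of $H$ is always $(3k-3-\nu(H))$-collapsible. Our induction uses the apex lemma, which controls only homology.

Theorem \ref{thm:rainbow} falls short of the conjectured bound $2k$, which remains open. The constant $8/3$ comes from Claim \ref{cl:small}. That estimate is asymptotically tight for a tree of closed triples whose leaves carry $5$-cycles and whose other nodes are single vertices. A natural next step is to release colours from $5$-cycles and other short odd cycles, as we did for triangles.

\end{document}
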